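\documentclass[3p]{elsarticle}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{bm}
\usepackage[colorlinks]{hyperref}
\usepackage{appendix}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\mean}[1]{\langle #1 \rangle_\Omega}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\begin{frontmatter}

\title{A short proof of the long-time shadow limit for reaction-diffusion-ODE systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reaction-diffusion-ODE system with one large diffusion coefficient $1/\eps$ can be reduced to its shadow system. Kowall, Marciniak-Czochra and Mikeli\'{c} proved that, if the linearized shadow system is stable, the reduction is uniformly accurate on time intervals whose length is a power of $1/\eps$, and for all times if the stability is exponential in $L^\infty$. In this paper we derive both of their main theorems from a single quadratic inequality for the error. The proof uses no cut-off functions, no truncated problem and no mixed-norm parabolic estimates. It also gives better rates, and a global-in-time estimate under exponential stability in $L^p$ for $p>n/2$. Additionally, we show that the stability condition on the ODE subsystem follows from the one on the shadow system. Two examples show that the rates obtained in the $L^\infty$ case are optimal.
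\end{abstract}

\end{frontmatter}

\section{Introduction}

A component of a reaction-diffusion system which diffuses very fast under zero flux boundary conditions is almost constant in space. Replacing it by a function of time alone leads to the \emph{shadow limit}. This reduction goes back to \cite{Keener, Nishiura, HaleSakamoto} for classical systems. It was carried over in \cite{Bobrowski, MCM} to models in which some components do not diffuse.

Let $\Omega \subset \R^n$ be a bounded Lipschitz domain, $\Omega_T = \Omega \times (0,T)$, $\mathbf{D} = \mathrm{diag}(D_1, \dots, D_m)$ with $D_i \ge 0$, and $0 < \eps \le 1$. We study the system
\begin{equation} \label{fullsys}
\begin{aligned}
\frac{\partial \mathbf{u}_\eps}{\partial t} - \mathbf{D} \Delta \mathbf{u}_\eps &= \mathbf{f}(\mathbf{u}_\eps, v_\eps, x,t) \quad \text{in } \Omega_T, &\qquad \mathbf{u}_\eps(\cdot,0) &= \mathbf{u}^0,\\
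\frac{\partial v_\eps}{\partial t} - \frac{1}{\eps} \Delta v_\eps &= g(\mathbf{u}_\eps, v_\eps, x,t) \quad \text{in } \Omega_T, & v_\eps(\cdot,0) &= v^0.
\end{aligned}
\end{equation}
Here and below, homogeneous Neumann conditions are imposed on all diffusing components. With the notation $\mean{z} = |\Omega|^{-1} \int_\Omega z \dd x$, the shadow system reads
\begin{equation} \label{shadow}
\begin{aligned}
\frac{\partial \mathbf{u}}{\partial t} - \mathbf{D} \Delta \mathbf{u} &= \mathbf{f}(\mathbf{u}, v, x,t) \quad \text{in } \Omega_T, &\qquad \mathbf{u}(\cdot,0) &= \mathbf{u}^0,\\
\frac{\mathrm{d} v}{\mathrm{d} t} &= \mean{g(\mathbf{u}, v, \cdot,t)} \quad \text{in } (0,T), & v(0) &= \mean{v^0}.
\end{aligned}
\end{equation}

Convergence of \eqref{fullsys} to \eqref{shadow} on fixed time intervals is the subject of \cite{Bobrowski, MCM}. Kowall, Marciniak-Czochra and Mikeli\'{c} reached intervals which grow like a power of $1/\eps$, first for a linear model \cite{KMMlinear} and then for the nonlinear system \cite[Theorems 2.1 and 2.2]{KMM}; see also the thesis \cite{Kowall}. The proof in \cite{KMM} modifies the nonlinear remainder by cut-offs depending on $\eps$ and on time. It then solves the truncated problem, estimates its solution in $L^p$ and in mixed norms, and adjusts several exponents so that the cut-offs can be removed.

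The present paper gives a direct proof of these two theorems. It rests on two observations. First, as long as the error is at most $1$, the reaction term is bounded, so the non-constant part of the error in $v_\eps$ is of order $\eps$. This step needs neither smallness nor stability. What is left of the error solves the linearized shadow system with a small forcing, and one quadratic inequality closes the estimate. Second, the passage from $L^p$ to $L^\infty$ can be made for the homogeneous linear system, which does not contain $\eps$. Hence one nonlinear argument serves for both theorems. The resulting Proposition \ref{prop:main} and Lemma \ref{lem:linear} take the place of \cite[Lemmas 4.1--4.2, Propositions 4.3--4.5 and A.3--A.4]{KMM}. No result of \cite{KMM} is used.

The individual tools are known. Splitting a fast component into its mean and a remainder is classical \cite{CHS, HaleSakamoto}. The correction term $\psi_\eps$ below and the representation of the averaged error by the linearized shadow evolution are taken from \cite{KMM}. The bound of order $\eps$ in the first observation appears in \cite[Corollary 3.5]{KMM} for solutions which are assumed to be uniformly bounded, but it does not enter the convergence proof there. Our continuity argument is the usual one behind the principle of linearized stability \cite[Section 5.1]{Henry}. For stationary solutions of reaction-diffusion-ODE systems, $L^p$ stability is combined with heat smoothing and stability of the ODE part in \cite[Section 5]{Cygan}, in the same spirit as in Lemma \ref{lem:linear}; see also \cite{KMMuennich}.

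Section \ref{sec:main} states the assumptions and the two theorems, and Section \ref{sec:preliminary} fixes the notion of solution. The theorems are proved in Section \ref{sec:proofs}. The last two sections are not needed for the proof: Section \ref{sec:stability} compares the two stability conditions, and Section \ref{sec:examples} contains the examples. Standard facts on linear equations are recalled in the Appendix.

\section{Main results} \label{sec:main}

We write $|\cdot|$ for the maximum norm of a vector and for the induced matrix norm, and $\|\cdot\|_q$ for the corresponding $L^q(\Omega)$ norm. Real numbers are identified with constant functions, so that $X_q = L^q(\Omega)^m \times \R$ is a subspace of $L^q(\Omega)^{m+1}$. The projection onto this subspace is
\[
\mathbf{P}(\mathbf{w}, z) = (\mathbf{w}, \mean{z}).
\]
Constants $C$ may change from line to line. They depend on the data and on the bounds in the assumptions, but never on $\eps$ or on time.

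\subsection*{Main assumptions and approach}

Let $\mathbf{h} = (\mathbf{f}, g)$ and let $\nabla \mathbf{h}$ be its Jacobian with respect to $(\mathbf{u},v)$. The assumptions are numbered as in \cite{KMM}.

\begin{assumption}[Nonlinearity] \label{A1}
The function $\mathbf{h}$ is continuously differentiable in $(\mathbf{u},v)$ and measurable in $(x,t)$. Both $\mathbf{h}$ and $\nabla \mathbf{h}$ are bounded on bounded subsets of $\R^{m+1} \times \overline{\Omega} \times \R_{\ge 0}$. For each $R>0$ there is a constant $L_R$ such that
\[
|\nabla \mathbf{h}(\mathbf{a},x,t) - \nabla \mathbf{h}(\mathbf{b},x,t)| \le L_R |\mathbf{a} - \mathbf{b}| \qquad \text{for } |\mathbf{a}|, |\mathbf{b}| \le R, \ x \in \overline{\Omega}, \ t \ge 0.
\]
\end{assumption}

Every $C^2$ function of $(\mathbf{u},v)$ alone satisfies this assumption. We point out that $L_R$ is independent of $t$. The wording of \cite[Assumption 1]{KMM} lets the Lipschitz constant depend on a bounded time interval, but the proof of \cite[Lemma 4.1]{KMM} uses one constant for all times. This reading is necessary, since both theorems are false without it, see Section \ref{sec:ex1}.

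\begin{assumption}[Bounded shadow limit] \label{A2}
The initial values $\mathbf{u}^0, v^0$ are bounded, and the solution $(\mathbf{u},v)$ of \eqref{shadow} exists for all times. The functions $(\mathbf{u},v)$, $g(\mathbf{u},v,x,t)$ and $\mathbf{J}(x,t) := \nabla \mathbf{h}(\mathbf{u},v,x,t)$ are bounded on $\Omega \times \R_{\ge 0}$.
\end{assumption}

The operators $\mathbf{L}(t) = \mathbf{P} \mathbf{J}(\cdot,t)$ are then bounded on each $X_q$, uniformly in $t$. With $\mathbf{D}_0 = \mathrm{diag}(\mathbf{D},0)$, the linearization of \eqref{shadow} at $(\mathbf{u},v)$ is
\begin{equation} \label{linear}
\frac{\partial \bm{\xi}}{\partial t} - \mathbf{D}_0 \Delta \bm{\xi} = \mathbf{L}(t) \bm{\xi}.
\end{equation}
We denote its evolution operators by $\mathbf{W}(t,s)$, that is, $\bm{\xi}(t) = \mathbf{W}(t,s) \bm{\xi}(s)$.

\begin{assumption}[Stability of linearized shadow system] \label{A3}
For some $1 \le p \le \infty$, $\sigma \ge 0$ and $C_0>0$,
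\[
\|\mathbf{W}(t,s) \bm{\xi}^0\|_p \le C_0 \ee^{-\sigma(t-s)} \|\bm{\xi}^0\|_p \qquad \text{for all } \bm{\xi}^0 \in X_p, \ 0 \le s \le t.
\]
\end{assumption}

The shadow system sees only the mean values of $v^0$ and $g$. As in \cite{KMM}, the discarded parts are collected in the mean value correction $\psi_\eps$, which solves
\begin{equation} \label{psi}
\frac{\partial \psi_\eps}{\partial t} - \frac{1}{\eps} \Delta \psi_\eps = g(\mathbf{u},v,x,t) - \mean{g(\mathbf{u},v,\cdot,t)}, \qquad \psi_\eps(\cdot,0) = v^0 - \mean{v^0}.
\end{equation}
We estimate the error and its running supremum,
\begin{equation} \label{error}
\mathbf{z} = (\mathbf{u}_\eps - \mathbf{u}, \; v_\eps - v - \psi_\eps), \qquad M(t) = \sup_{0 \le s \le t} \|\mathbf{z}(s)\|_\infty .
\end{equation}
The proof shows that $M \le 1$ implies $M \le CK(\eps + M^2)$, where $K$ measures the size of $\mathbf{W}$ in $X_\infty$ up to time $T$. Since $M$ is continuous and starts at zero, it stays of order $K\eps$ whenever $K^2 \eps$ is small.

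\subsection*{Stability in $L^\infty(\Omega)^m \times \R$}

\begin{theorem} \label{thm:infty}
Let Assumptions \ref{A1}--\ref{A3} hold with $p = \infty$, and fix $\alpha_0 \in (1/2,1)$. There are $\eps_0, C>0$ with the following property. If $\alpha \in [\alpha_0,1)$, $\eps \le \eps_0$ and $T \le \eps^{\alpha-1}$, then the solution of \eqref{fullsys} exists on $[0,T]$ and
\begin{equation} \label{est:infty}
\|\mathbf{u}_\eps - \mathbf{u}\|_{L^\infty(\Omega_T)^m} + \|v_\eps - v - \psi_\eps\|_{L^\infty(\Omega_T)} \le C \eps^{\alpha} \le C \eps^{1-\alpha}.
\end{equation}
If $\sigma>0$, then for $\eps \le \eps_0$ the solution exists for all times and
\begin{equation} \label{est:global}
\|\mathbf{u}_\eps - \mathbf{u}\|_{L^\infty(\Omega \times \R_{\ge 0})^m} + \|v_\eps - v - \psi_\eps\|_{L^\infty(\Omega \times \R_{\ge 0})} \le C \eps.
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.1]{KMM}, which asserts \eqref{est:global} and the bound $C\eps^{1-\alpha}$ in \eqref{est:infty} for some $\alpha_0 \in (0,1)$.

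\subsection*{Stability in $L^p(\Omega)^m \times \R$ for $p<\infty$}

Let $m_0$ be the number of indices $i \le m$ with $D_i = 0$, and let $\mathbf{A}_0(x,t)$ be the $m_0 \times m_0$ block of $\mathbf{J}(x,t)$ which belongs to these indices. We denote by $\mathbf{U}(t,s)$ the evolution operators of the ordinary differential equation $\partial_t \bm{\zeta} = \mathbf{A}_0(\cdot,t) \bm{\zeta}$. The next condition is void if $m_0=0$.

\begin{assumption}[Stability of ODE subsystem] \label{A4}
For some $\mu \ge 0$ and $C>0$,
\[
\|\mathbf{U}(t,s) \bm{\zeta}^0\|_\infty \le C \ee^{-\mu(t-s)} \|\bm{\zeta}^0\|_\infty \qquad \text{for all } \bm{\zeta}^0 \in L^\infty(\Omega)^{m_0}, \ 0 \le s \le t.
\]
\end{assumption}

\begin{theorem} \label{thm:p}
Let Assumptions \ref{A1}--\ref{A4} hold with $1 \le p<\infty$ and $p>n/2$. There are $\eps_0, C>0$ with the following property. If $\alpha \in [5/6,1)$, $\eps \le \eps_0$ and $T \le \eps^{\alpha-1}$, then the solution of \eqref{fullsys} exists on $[0,T]$ and
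\begin{equation} \label{est:p}
\|\mathbf{u}_\eps - \mathbf{u}\|_{L^\infty(\Omega_T)^m} + \|v_\eps - v - \psi_\eps\|_{L^\infty(\Omega_T)} + \|\mean{v_\eps} - v\|_{L^\infty(0,T)} \le C \eps^{2\alpha-1} \le C \eps^{4(1-\alpha)}.
\end{equation}
If $\sigma, \mu>0$, then for $\eps \le \eps_0$ the solution exists for all times and satisfies \eqref{est:global}.
\end{theorem}

This contains \cite[Theorem 2.2]{KMM}. There, $\alpha_0$ depends on an auxiliary exponent $r$, and the three terms are bounded by $C\eps^{4(1-\alpha)}$, except that the first is only bounded by $C\eps^{3(1-\alpha)}$ when $\mu=0$. No global estimate for finite $p$ is obtained in \cite{KMM}.

\section{Well-posedness and preliminary results} \label{sec:preliminary}

\subsection{Mild solutions}

The Neumann heat semigroup $S_\Delta(t)$ is contractive on every $L^q(\Omega)$, fixes constants and preserves mean values. If $\lambda_1$ is the first positive Neumann eigenvalue of $-\Delta$, then for $t>0$ and $1 \le q < \infty$
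\begin{align}
\|S_\Delta(t) w\|_\infty &\le C \big(1 + t^{-n/(2q)}\big) \|w\|_q, \label{smoothing}\\
\|S_\Delta(t) (w - \mean{w})\|_\infty &\le C \ee^{-\lambda_1 t} \|w\|_\infty, \label{decay}
\end{align}
see the Appendix. Let $\mathbf{S}_\eps(t) = \mathrm{diag}(S_\Delta(D_1 t), \dots, S_\Delta(D_m t), S_\Delta(t/\eps))$. This semigroup commutes with $\mathbf{P}$, and its restriction $\mathbf{S}_0(t)$ to $X_q$ does not depend on $\eps$.

Put $\mathbf{y}_\eps = (\mathbf{u}_\eps, v_\eps)$, $\mathbf{y} = (\mathbf{u},v)$ and $\mathbf{y}^0 = (\mathbf{u}^0, v^0)$. Mild solutions of \eqref{fullsys} and \eqref{shadow} are measurable functions, bounded on compact time intervals, which satisfy
\begin{align}
\mathbf{y}_\eps(t) &= \mathbf{S}_\eps(t) \mathbf{y}^0 + \int_0^t \mathbf{S}_\eps(t-s) \mathbf{h}(\mathbf{y}_\eps(s), \cdot, s) \dd s, \label{mildfull}\\
\mathbf{y}(t) &= \mathbf{S}_\eps(t) \mathbf{P} \mathbf{y}^0 + \int_0^t \mathbf{S}_\eps(t-s) \mathbf{P} \mathbf{h}(\mathbf{y}(s), \cdot, s) \dd s. \label{mildshadow}
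\end{align}
All time integrals are Bochner integrals in $L^1$, which includes the solutions considered in \cite{KMM}. Their $L^\infty$ norms are estimated by Minkowski's integral inequality. Since $\mathbf{S}_\eps(t)$ is contractive on $L^\infty$ and $\mathbf{h}$ is locally Lipschitz in $(\mathbf{u},v)$, Picard iteration gives a unique solution $\mathbf{y}_\eps$ on a maximal interval $[0,T_{\max})$, and this solution is unbounded if $T_{\max}<\infty$; compare \cite[Part II, Theorem 1]{Rothe}.

For the linear system \eqref{linear} with a bounded forcing term $\mathbf{r}$, the variation of constants formula states that
\begin{equation} \label{duhamel}
\bm{\xi}(t) = \int_0^t \mathbf{S}_0(t-s) \big(\mathbf{L}(s) \bm{\xi}(s) + \mathbf{r}(s)\big) \dd s \quad \text{has the unique solution} \quad \bm{\xi}(t) = \int_0^t \mathbf{W}(t,s) \mathbf{r}(s) \dd s.
\end{equation}

\subsection{Mean value correction}

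Integrating \eqref{decay} in time, we find for every $R \in L^\infty(\Omega_t)$ that
\begin{equation} \label{fast}
\Big\| \int_0^t S_\Delta\big((t-s)/\eps\big) \big(R(s) - \mean{R(s)}\big) \dd s \Big\|_\infty \le C \eps \|R\|_{L^\infty(\Omega_t)}.
\end{equation}
The mild solution of \eqref{psi} has mean value zero. By \eqref{decay}, \eqref{fast} and Assumption \ref{A2}, it satisfies
\begin{equation} \label{psibound}
\|\psi_\eps(t)\|_\infty \le C \eta_\eps(t), \qquad \text{where} \quad \eta_\eps(t) := \eps + \ee^{-\lambda_1 t/\eps} \le 2.
\end{equation}
Moreover, $(\mathbf{0}, \psi_\eps)$ equals the right-hand side of \eqref{mildshadow} with $I - \mathbf{P}$ in place of $\mathbf{P}$. Subtracting this identity and \eqref{mildshadow} from \eqref{mildfull}, we obtain for the error $\mathbf{z} = \mathbf{y}_\eps - \mathbf{y} - (\mathbf{0}, \psi_\eps)$ the formula
\begin{equation} \label{erroreq}
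\mathbf{z}(t) = \int_0^t \mathbf{S}_\eps(t-s) \mathbf{d}(s) \dd s, \qquad \mathbf{d}(s) := \mathbf{h}(\mathbf{y}_\eps(s), \cdot, s) - \mathbf{h}(\mathbf{y}(s), \cdot, s).
\end{equation}

\section{Convergence results} \label{sec:proofs}

\subsection{A quadratic inequality for the error}

The following proposition is the whole nonlinear part of the proof.

\begin{proposition} \label{prop:main}
Let Assumptions \ref{A1}--\ref{A2} hold, and let $k$ be a continuous function such that $\|\mathbf{W}(t,s)\|_{\mathcal{L}(X_\infty)} \le k(t-s)$ for $0 \le s \le t$. For $0<T<\infty$ put
\[
K = K(T) = 1 + \max_{[0,T]} k + \int_0^T k(s) \dd s.
\]
There is a constant $C_* \ge 1$, independent of $k$, $T$ and $\eps$, such that $4 C_*^2 K^2 \eps < 1$ implies
\[
T < T_{\max} \qquad \text{and} \qquad M(T) \le 2 C_* K \eps.
\]
\end{proposition}

\begin{proof}
In the first two steps we fix $t \in [0,T] \cap [0,T_{\max})$ with $M(t) \le 1$.

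\emph{Step 1: the fast part.} By \eqref{psibound} we have $|\mathbf{y}_\eps - \mathbf{y}| \le C$ on $\Omega_t$. Hence $\mathbf{y}_\eps$ and $\mathbf{y}$ take values in a fixed ball, and Taylor's formula together with Assumptions \ref{A1}--\ref{A2} gives
\begin{equation} \label{taylor}
|\mathbf{d} - \mathbf{J} (\mathbf{y}_\eps - \mathbf{y})| \le C |\mathbf{y}_\eps - \mathbf{y}|^2 \qquad \text{and thus} \qquad |\mathbf{d}| \le C \qquad \text{on } \Omega_t.
\end{equation}
We apply $I - \mathbf{P}$ to \eqref{erroreq} and use \eqref{fast}, and then \eqref{psibound}. For $s \le t$ this yields
\begin{equation} \label{fastpart}
\|\mathbf{z}(s) - \mathbf{P}\mathbf{z}(s)\|_\infty \le C \eps \qquad \text{and} \qquad \|\mathbf{y}_\eps(s) - \mathbf{y}(s) - \mathbf{P}\mathbf{z}(s)\|_\infty \le C \eta_\eps(s).
\end{equation}

\emph{Step 2: the slow part.} Applying $\mathbf{P}$ to \eqref{erroreq} shows that $\bm{\xi} = \mathbf{P}\mathbf{z}$ solves the equation in \eqref{duhamel} with $\mathbf{r} = \mathbf{P}(\mathbf{d} - \mathbf{J} \mathbf{P}\mathbf{z})$. Since $\|\mathbf{P}\mathbf{z}(s)\|_\infty \le M(t)$ for $s \le t$, estimates \eqref{taylor} and \eqref{fastpart} give
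\[
\|\mathbf{r}(s)\|_\infty \le C \eta_\eps(s) + C \big(M(t) + \eta_\eps(s)\big)^2 \le C \big(\eta_\eps(s) + M(t)^2\big).
\]
Therefore, for $\tau \le t$,
\[
\|\mathbf{P}\mathbf{z}(\tau)\|_\infty \le C \int_0^\tau k(\tau-s) \big(\ee^{-\lambda_1 s/\eps} + \eps + M(t)^2\big) \dd s \le C K \big(\eps + M(t)^2\big),
\]
because the exponential has integral at most $\eps/\lambda_1$. Adding the first bound in \eqref{fastpart}, we obtain a constant $C_* \ge 1$ such that
\begin{equation} \label{quadratic}
M(t) \le 1 \quad \Longrightarrow \quad M(t) \le C_* K \big(\eps + M(t)^2\big).
\end{equation}

\emph{Step 3: continuity.} By \eqref{erroreq}, $\mathbf{z}(t) = \mathbf{S}_\eps(t-s) \mathbf{z}(s) + \int_s^t \mathbf{S}_\eps(t-\tau) \mathbf{d}(\tau) \dd \tau$ for $s \le t < T_{\max}$. Contractivity of $\mathbf{S}_\eps$ gives $0 \le M(t) - M(s) \le \int_s^t \|\mathbf{d}(\tau)\|_\infty \dd \tau$. So $M$ is continuous on $[0,T_{\max})$, and $M(0)=0$.

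Let $\delta = 2 C_* K \eps$. The hypothesis says that $C_* K \delta < 1/2$, and in particular $\delta < 1$. If $M(t) = \delta$ for some $t \le T$, then \eqref{quadratic} gives $\delta \le \delta/2 + C_* K \delta^2 < \delta$, a contradiction. Hence $M < \delta$ on $[0,T] \cap [0,T_{\max})$. Then $\mathbf{y}_\eps$ is bounded on this interval, which forces $T < T_{\max}$.
\end{proof}

\subsection{Error estimates}

\begin{proof}[Proof of Theorem \ref{thm:infty}]
Take $k(s) = C_0 \ee^{-\sigma s}$. For $T \le \eps^{\alpha-1}$ we have $K \le C(1+T) \le C \eps^{\alpha-1}$, so $K^2 \eps \le C \eps^{2\alpha_0-1}$. Thus Proposition \ref{prop:main} applies for all $\eps$ below some $\eps_0$ which is independent of $\alpha$ and $T$. It gives $M(T) \le C \eps^\alpha$, and $\eps^\alpha \le \eps^{1-\alpha}$ since $\alpha>1/2$. If $\sigma>0$, then $K$ is bounded independently of $T$, and the proposition gives $M(T) \le C\eps$ for every $T$.
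\end{proof}

For finite $p$ we only have to supply a function $k$.

\begin{lemma} \label{lem:linear}
Under the assumptions of Theorem \ref{thm:p}, and with $\gamma = \min\{\sigma, \mu\}$,
\[
\|\mathbf{W}(t,s)\|_{\mathcal{L}(X_\infty)} \le C (1+t-s) \, \ee^{-\gamma(t-s)} \qquad \text{for } 0 \le s \le t.
\]
\end{lemma}

\begin{proof}
Replacing $\mathbf{J}$ by the bounded matrix $\mathbf{J} + \gamma I$ multiplies both $\mathbf{W}(t,s)$ and $\mathbf{U}(t,s)$ by $\ee^{\gamma(t-s)}$. So we may assume $\gamma = 0$. Let $\bm{\xi}(t) = \mathbf{W}(t,s) \bm{\xi}^0$ with $\|\bm{\xi}^0\|_\infty \le 1$. Assumption \ref{A3} gives $\|\bm{\xi}(t)\|_p \le C$ for all $t \ge s$. In particular, the spatially constant component $\xi_{m+1}$ is bounded.

If $D_i>0$, we add $\xi_i$ to both sides of the $i$-th equation of \eqref{linear}:
\[
\partial_t \xi_i - D_i \Delta \xi_i + \xi_i = \xi_i + (\mathbf{L}(t) \bm{\xi})_i .
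\]
The right-hand side is bounded in $L^p(\Omega)$, and the semigroup of the left-hand side is $\ee^{-\tau} S_\Delta(D_i \tau)$. By \eqref{smoothing} and $p>n/2$,
\[
\|\xi_i(t)\|_\infty \le 1 + C \int_0^\infty \ee^{-\tau} \big(1 + (D_i\tau)^{-n/(2p)}\big) \dd \tau \le C.
\]

The vector $\bm{\zeta}$ of the components with $D_i=0$ solves $\partial_t \bm{\zeta} = \mathbf{A}_0 \bm{\zeta} + \mathbf{b}$. The entries of $\mathbf{b}$ are linear combinations, with bounded coefficients, of the components just estimated. Hence $\|\mathbf{b}(\tau)\|_\infty \le C$, and
\begin{equation} \label{odepart}
\bm{\zeta}(t) = \mathbf{U}(t,s) \bm{\zeta}(s) + \int_s^t \mathbf{U}(t,\tau) \mathbf{b}(\tau) \dd \tau.
\end{equation}
Assumption \ref{A4} now gives $\|\bm{\zeta}(t)\|_\infty \le C(1+t-s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
Take $k(s) = C(1+s) \ee^{-\gamma s}$ from Lemma \ref{lem:linear}. For $T \le \eps^{\alpha-1}$ and $\alpha \ge 5/6$ we have $K \le C(1+T)^2 \le C \eps^{2\alpha-2}$, so $K^2 \eps \le C \eps^{4\alpha-3} \le C \eps^{1/3}$. For small $\eps$, Proposition \ref{prop:main} gives $M(T) \le C \eps^{2\alpha-1}$, and $2\alpha-1 \ge 4(1-\alpha)$. The third term in \eqref{est:p} is also at most $M(T)$, because $\mean{v_\eps} - v = \mean{v_\eps - v - \psi_\eps}$. If $\sigma, \mu>0$, then $\gamma>0$, so $K$ is bounded independently of $T$ and \eqref{est:global} follows.
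\end{proof}

\section{Stability conditions} \label{sec:stability}

It is shown in \cite{KMM} that Assumption \ref{A3} implies Assumption \ref{A4} for stationary shadow solutions and for dissipative linearizations. The general case is left open in \cite[Section 2]{KMM}. We settle it by testing with initial values of small support.

\begin{proposition} \label{prop:implication}
Let Assumptions \ref{A1}--\ref{A3} hold for some $1 \le p \le \infty$. Then Assumption \ref{A4} holds with $\mu = \sigma$.
\end{proposition}

\begin{proof}
Fix $s \le t$. The operator $\mathbf{U}(t,s)$ is multiplication by a matrix $\bm{\Phi}(x)$, the fundamental matrix of the ordinary differential equation at the point $x$. Let $\mathbf{a} \in \R^{m_0}$ with $|\mathbf{a}|=1$, and let $G \subset \Omega$ be a set of positive measure with characteristic function $\chi_G$. Consider the solution $\bm{\xi}$ of \eqref{linear} whose non-diffusing part starts from $\bm{\zeta}(s) = \chi_G \mathbf{a}$ and whose other components start from zero. Below, $c$ may depend on $t-s$ but not on $G$.

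The a priori bound \eqref{rough} in $X_n$ gives $\|\bm{\xi}(\tau)\|_n \le c |G|^{1/n}$ for $s \le \tau \le t$. Hence $|\xi_{m+1}(\tau)| \le c|G|^{1/n}$. For $D_i>0$, estimate \eqref{smoothing} with $q=n$ gives
\[
\|\xi_i(\tau)\|_\infty \le C \int_s^\tau \big(1 + (\tau-\theta)^{-1/2}\big) \|\bm{\xi}(\theta)\|_n \dd \theta \le c |G|^{1/n}.
\]
Thus $\|\mathbf{b}(\tau)\|_\infty \le c|G|^{1/n}$ in \eqref{odepart}. Since $\mathbf{A}_0$ is bounded, it follows that $|\bm{\Phi} \mathbf{a}| \le |\bm{\xi}(t)| + c|G|^{1/n}$ almost everywhere on $G$. We take the $L^p(G)$ norm, divide by $\|\bm{\xi}(s)\|_p = |G|^{1/p}$ and use Assumption \ref{A3}:
\[
\essinf_G |\bm{\Phi} \mathbf{a}| \le C_0 \ee^{-\sigma(t-s)} + c |G|^{1/n}.
\]
If $|\bm{\Phi} \mathbf{a}| \ge C_0 \ee^{-\sigma(t-s)} + \delta$ held on a set of positive measure for some $\delta>0$, a sufficiently small subset $G$ would violate this inequality. So $|\bm{\Phi} \mathbf{a}| \le C_0 \ee^{-\sigma(t-s)}$ almost everywhere. The claim follows by letting $\mathbf{a}$ run through a countable dense subset of the unit sphere.
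\end{proof}

Together with Theorem \ref{thm:p}, this gives the following result.

\begin{corollary}
Theorem \ref{thm:p} holds without Assumption \ref{A4}, and $\sigma>0$ alone implies the global estimate \eqref{est:global}.
\end{corollary}

\section{Model examples} \label{sec:examples}

In both examples $\Omega = (0,\pi)$, $m=1$, $D_1=0$ and $u^0=0$, and the shadow solution is $(u,v) = (0,0)$.

\subsection{Exponentially stable model} \label{sec:ex1}

Let $f = -u + a(t) v^2$, $g = -v$ and $v^0 = \cos x$, with $a$ continuous. Then $\mathbf{J} = -I$, so Assumptions \ref{A2}--\ref{A4} hold for every $p$ with $\sigma = \mu = 1$. The solution of \eqref{fullsys} is
\[
v_\eps = \ee^{-(1+1/\eps)t} \cos x, \qquad u_\eps = \cos^2 x \int_0^t \ee^{-(t-s)} a(s) \, \ee^{-2(1+1/\eps)s} \dd s.
\]
For $a \equiv 1$, Assumption \ref{A1} holds and $\|u_\eps(\eps)\|_\infty \ge \ee^{-5} \eps$. Hence the rate in \eqref{est:global} is optimal.

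For $a(t) = \exp(\ee^t)$, the Lipschitz condition in Assumption \ref{A1} holds on each bounded time interval, but not uniformly in time. For any fixed $\alpha<1$ and $T = \eps^{\alpha-1}$, integration over $[T-1,T]$ gives
\[
\|u_\eps(T)\|_\infty \ge \exp\big(\ee^{T-1} - 1 - 4T/\eps\big) \to \infty \qquad \text{as } \eps \to 0.
\]
So neither theorem survives if $L_R$ is allowed to depend on the time interval.

\subsection{Neutrally stable model}

Let $f = u^2 + v$, $g = \cos x - v$ and $v^0=0$. The linearized system $\partial_t \xi_1 = \xi_2$, $\xi_2' = -\xi_2$ is stable, so Assumptions \ref{A1}--\ref{A3} hold with $p=\infty$ and $\sigma=0$. Here
\[
v_\eps = \frac{\eps}{1+\eps} \big(1 - \ee^{-(1+1/\eps)t}\big) \cos x.
\]
For $x<\pi/3$ this function is non-negative, and it is at least $\eps/9$ when $t \ge \eps$. For such $x$ and $t$, comparison with $w' = w^2 + \eps/9$ gives
\[
u_\eps(x,t) \ge \frac{\sqrt{\eps}}{3} \tan\Big(\frac{\sqrt{\eps}}{3} (t-\eps)\Big) \ge \frac{\eps (t-\eps)}{9}
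\]
as long as the solution exists. Hence the rate $\eps^\alpha$ in \eqref{est:infty} is attained at $T = \eps^{\alpha-1}$. Moreover, $T_{\max} \le \eps + \frac{3\pi}{2} \eps^{-1/2}$, so Theorem \ref{thm:infty} fails for every $\alpha_0<1/2$.

\begin{appendices}

\section{Parabolic theory}

\emph{Heat semigroup.} We use the following classical facts \cite[Theorems 1.3.9, 1.4.1 and 3.2.9]{Davies}. On a bounded Lipschitz domain, $S_\Delta(t)$ is strongly continuous on $L^q(\Omega)$ for $1 \le q<\infty$, and it has a symmetric kernel $\Gamma_t$ with
\[
0 \le \Gamma_t(x,x') \le C \big(1 + t^{-n/2}\big), \qquad \int_\Omega \Gamma_t(x,x') \dd x' = 1.
\]
Jensen's inequality gives $|S_\Delta(t) w|^q \le S_\Delta(t) |w|^q \le C(1+t^{-n/2}) \|w\|_q^q$, which is \eqref{smoothing}. For $t \le 1$, estimate \eqref{decay} follows from contractivity. For $t>1$ and $\mean{w}=0$, we use \eqref{smoothing} with $q=2$ and the spectral theorem:
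\[
\|S_\Delta(t) w\|_\infty \le C \|S_\Delta(t-1) w\|_2 \le C \ee^{-\lambda_1(t-1)} \|w\|_2 \le C \ee^{-\lambda_1 t} \|w\|_\infty .
\]

\emph{Variation of constants.} The evolution operators of \eqref{linear} are defined by
\begin{equation} \label{Wdef}
\mathbf{W}(t,s) \bm{\xi}^0 = \mathbf{S}_0(t-s) \bm{\xi}^0 + \int_s^t \mathbf{S}_0(t-\tau) \mathbf{L}(\tau) \mathbf{W}(\tau,s) \bm{\xi}^0 \dd \tau.
\end{equation}
The $j$-th term of the Picard series of this equation has operator norm at most $C^{j+1} (t-s)^j/j!$ on each $X_q$, and it is strongly continuous in $(t,s)$ on $X_1$. Hence $\mathbf{W}(t,s)$ is strongly continuous on $X_1$, and its restriction to $X_q$ satisfies
\begin{equation} \label{rough}
\|\mathbf{W}(t,s)\|_{\mathcal{L}(X_q)} \le C \ee^{C(t-s)}, \qquad 1 \le q \le \infty.
\end{equation}
To verify \eqref{duhamel}, put $\bm{\xi}^0 = \mathbf{r}(s)$ in \eqref{Wdef}, integrate over $s \in (0,t)$ and apply Fubini's theorem in $X_1$. Uniqueness follows from Gronwall's inequality. The same argument, with $-I$, $\mathbf{L} + \gamma I$ or $\mathbf{A}_0$ as the bounded perturbation, justifies the other uses of variation of constants in Lemma \ref{lem:linear}.

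\end{appendices}

\end{document}
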